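\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\smatrix}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Integral zeta maps in motivic cohomology}
\author{Claude}
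\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharifi and Venkatesh constructed a map from the first homology of $X_1(N)$ to its second $K$-group with $30N$ inverted, equivariant for the Hecke operators of index prime to $N$. We construct such a map for $Y_1(N)$ with no prime inverted, up to groups of order dividing $4$ and $8$, and prove it equivariant for the full adjoint Hecke algebra. It passes to $X_1(N)$ once $2N$ is inverted, and we show that inverting $N$ cannot be avoided there in general. The main tool is a cocycle on the $p$-adic universal cover of the square of an elliptic curve, characterized by its residue and its invariance under translations.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $N\ge4$, and let $Y=Y_1(N)$ and $X=X_1(N)$ be the modular curves over $\Q$. For a smooth curve $S$, we write $K_2(S)$ for $H^2(S,\Z(2))$, the group of classes in $K_2$ of the function field with trivial tame symbols on $S$. Sharifi and Venkatesh \cite{SV} studied two homomorphisms on the homology of $X(\mathbb C)$. The first is valued in $K_2$ of a cyclotomic ring. Their theorem that it is Eisenstein away from $N$ has since been extended to all Hecke operators. This paper concerns the second, the zeta map
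\begin{equation}\label{SVmap}
H_1(X,\Z)\to K_2(X)[\tfrac1{30N}],
\end{equation}
which they showed to commute with the Hecke operators of index prime to $N$.

One would like to invert nothing and to allow every Hecke operator. We show that this is possible for the open curve, apart from a bounded defect at $2$, and that it is impossible for the closed curve.

The defect is measured by two Hecke-stable groups. The first is the common kernel $H_N\subseteq H_1(Y,\Z)$ of the quadratic congruence characters of $\Gamma_1(N)$. Its index divides $4$, and it maps onto $H_1(X,\Z)$. The second is the group $Z_N\subset K_2(Y)$ of $2$-power torsion classes that vanish over the field of $2$-power torsion of the universal elliptic curve. Its order divides $8$.

We prove the following (see Theorems \ref{existence}, \ref{hecke} and \ref{explicit}).

\begin{thm}
There is a canonical homomorphism
$$z_N\colon H_N\to K_2(Y)/Z_N$$
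that commutes with the diamond operators and with the adjoint Hecke operators at all primes, including those dividing $N$. Rationally, it is the map $[u:v]\mapsto\{g_{u/N},g_{v/N}\}$ from Manin symbols to Steinberg symbols of Siegel units.
\end{thm}

In particular, there is a fully Hecke-equivariant zeta map $H_1(Y,\Z)\to K_2(Y)[\frac12]$. For the closed curve we have the following (see Theorems \ref{closed} and \ref{counter}).

\begin{thm}
The map $z_N$ induces a map $H_1(X,\Z)\to K_2(X)[\frac1{2N}]$ refining \eqref{SVmap}. For $N=11\cdot19$, no homomorphism $H_1(X,\Z)\to K_2(X)\otimes\Z_{(11)}$ agrees with it rationally.
\end{thm}

We do not determine whether $H_N$ and $Z_N$ can be dispensed with, or whether $2$ must be inverted for $X$.

\subsection{Background on the maps}

That symbols of Siegel units satisfy the Manin relations rationally goes back to Brunault \cite{Br1} and Goncharov \cite{Go}. Busuioc, Park, Patashnick and Stevens \cite{BPPS} organized these relations into a $\GL_2(\Q)$-invariant modular symbol, so the new content of our first theorem is integral. Brunault \cite{Br2} proved the relations with $6N$ inverted, and Xu \cite{Xu} recently proved them over general bases up to an explicit multiple of a power of $N$.

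For $p\ge5$ dividing $N$, Fukaya and Kato \cite{FK} proved full Hecke equivariance for the ordinary part of the $\Q_p$-\'etale realization. Integrality at $p\mid N$ was obtained in certain ordinary eigenspaces in \cite{FKS} and \cite[\S7.4]{SV}. The latter work leaves open the equivariance at $p$, and it proves the explicit formula for \eqref{SVmap} only modulo a subgroup invisible to regulators. For the cyclotomic map, see Lecouturier and Wang \cite{LW} and the account of Xu's theorem in \cite{Sh}.

\subsection{Our approach}

As in \cite{SV}, we specialize a cocycle on the square $A$ of an elliptic curve whose residue is a torsion cycle of degree zero. There, following Kato's construction of theta functions \cite{Ka}, the cocycle is normalized by trace maps. At a prime $p$, this only allows cycles of order prime to $p$. It yields the zeta map multiplied by a smoothing operator, and dividing by that operator creates the denominators.

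We instead pass to the inverse limit of $A$ under $[p]$ and normalize by invariance under translations by $V_pA$. The homology of this group with coefficients in Schwartz functions of integral zero vanishes in degrees at most $2$. This makes the cocycle exist uniquely, for every $p$. The vanishing is akin to the one underlying the polylogarithm \cite{BKL}. We may now smooth at $p$ itself, where the smoothing factor is a unit. The resulting classes are defined over the field of $p$-power torsion, and there Hecke equivariance becomes an identity of zero-cycles.

To descend to $Y$, we compare with the trace-normalized cocycle for a smoothing at an auxiliary prime, of the kind used in \cite{CD}. Ihara's lemma shows that this smoothing is almost surjective on homology. That lemma is used for a related purpose in \cite{LW}.

\subsection{An outline}

Section \ref{prelim} collects what we need about motivic cohomology. Section \ref{square} constructs the unsmoothed cocycles. In Section \ref{modular}, we descend them to $Y$ and prove the first theorem. Section \ref{closedsec} treats the closed curve.

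\section{Preliminaries on motivic cohomology}\label{prelim}

We recall cocycles in Gersten complexes in \S\ref{cocycles} and trace-fixed cocycles in \S\ref{traces}. In both subsections, $K$-groups and groups of cycles are tensored with a subring $R$ of $\Q$. In \S\ref{torsion}, we record two facts about torsion.

\subsection{Cocycles and their specializations}\label{cocycles}

Let $V$ be smooth and connected over a field $k$ of characteristic zero. Its Gersten complex
$$\K(V)\colon\quad K_2(k(V))\xrightarrow{\partial}\bigoplus_{\operatorname{codim}x=1}k(x)^\times\xrightarrow{\partial}\bigoplus_{\operatorname{codim}x=2}\Z$$
is placed in degrees $0,1,2$, and has cohomology $H^{j+2}(V,\Z(2))$ in degree $j$ \cite[\S2.2]{SV}. The tame symbol is $\{f,g\}\mapsto(-1)^{v(f)v(g)}g^{v(f)}f^{-v(g)}$. Let $\LL(V)$ be the quotient complex formed by the first two terms.

If a group $\Gamma$ acts on $V$, it acts on these complexes by pushforward, and we set $\mc C(\Gamma,V)=\mathbb H^1(\Gamma,\LL(V))$. A class is represented by a pair $(\eta,\xi)$, with $\eta\in\K^1$ and $\xi$ a $1$-cocycle in $\K^0$ such that $\partial\xi_\gamma=(\gamma-1)\eta$. Its \emph{residue} is $\partial\eta$. There is an exact sequence
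\begin{equation}\label{resseq}
0\to\mathbb H^1(\Gamma,\K)\to\mc C(\Gamma,V)\xrightarrow{\res}(\K^2)^\Gamma\to\mathbb H^2(\Gamma,\K).
\end{equation}

Let $c\in\mc C(\Gamma,V)$, and let $\mc O$ be the semilocal ring of a finite $\Gamma$-stable set of points outside the support of $\res c$. The Gersten complex of $\mc O$ resolves $K_2(\mc O)$ \cite{Qu}. By \eqref{resseq}, the class $c$ therefore localizes to $H^1(\Gamma,K_2(\mc O))$. For an invariant zero-cycle $D$ avoiding $\res c$, evaluating and taking norms now gives
$$D^*c\in H^1(\Gamma,K_2(k)).$$
For a finite \'etale equivariant map $\psi$, base change gives
\begin{equation}\label{basechange}
D^*\psi_*c=(\psi^*D)^*c\quad\text{and}\quad D^*\psi^*c=(\psi_*D)^*c
\end{equation}
whenever the right sides are defined. Likewise, suppose $V$ lies over a smooth curve $S$ and $s$ is a $\Gamma$-fixed section disjoint from $\res c$. Localizing at each point of $s(S)$ gives $s^*c\in\Hom(\Gamma,K_2(S))$. All of this passes to inverse limits along \'etale maps.

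\subsection{Trace maps and translations}\label{traces}

Let $S$ be a smooth curve or the spectrum of a field, and let $\pi\colon E\to S$ be an elliptic curve with trivial Hodge bundle. Let $W$ be a lattice of rank two, $\Gamma$ a subgroup of $\GL(W)$, and $A=E\otimes W\cong E^2$.

\begin{lemma}\label{weights}
We have $H^j(\K(A))=\bigoplus_{i=0}^4H^j_i$, where $[m]^*=m^i$ and $[m]_*=m^{4-i}$ on $H^j_i$. The group $H^j_4$ is zero for $j\le1$, and the degree identifies $H^2_4$ with $R$. If $S$ is the spectrum of a field, translations preserve each $\bigoplus_{i\le n}H^j_i$ and act trivially on the successive quotients.
\end{lemma}

\begin{proof}
The relative correspondences $e_0=\pi^*0^*$, $e_2=0_*\pi_*$ and $e_1=1-e_0-e_2$ of $E$ are orthogonal idempotents, because the zero section has trivial normal bundle. The graph of $[m]$ is the pullback of the zero section under $(x,y)\mapsto mx-y$. The theorem of the cube thus gives $[m]^*=e_0+me_1+m^2e_2$, and by transposition $[m]_*=m^2e_0+me_1+e_2$. Tensor products of these idempotents give the decomposition, with $H^j_4=H^{j-2}(S,R(0))$.

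The graph of a translation differs from the diagonal by degree zero divisors pulled back from the two factors. Such a divisor $M$ acts by $x\mapsto\pi^*\pi_*(x\cdot M)$ or by $x\mapsto M\cdot\pi^*\pi_*x$. Both maps lower the filtration given by the images of $e_0$ and $e_0+e_1$.
\end{proof}

\begin{lemma}\label{fixed}
Let $Z$ be a $\Gamma$-invariant cycle of degree zero supported on $A[n]$. Suppose that $m\equiv1\bmod n$ and $\prod_{i=1}^4(m^i-1)\in R^\times$. Then there is a unique $[m]_*$-fixed class $\Theta_Z\in\mc C(\Gamma,A)$ with residue $Z$.
\end{lemma}

\begin{proof}
Let $\K'\subset\K(A)$ be the kernel of the degree. By Lemma \ref{weights}, the map $[m]_*-1$ is a quasi-isomorphism of $\K'$, so it is bijective on $\mathbb H^*(\Gamma,\K')$. Apply \eqref{resseq} with $\K'$ in place of $\K$. The image of $Z$ in $\mathbb H^2$ is fixed, hence zero. A lift of $Z$ can then be made fixed by a unique correction from $\mathbb H^1$.
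\end{proof}

As trace maps commute, $\Theta_Z$ is independent of $m$. By uniqueness, it is compatible with shrinking $\Gamma$, enlarging $R$, and passing to extensions of the function field of $S$. If $R=\Z_{(p)}$ with $p\nmid n$, we may take $m$ to be a power of $p$.

\subsection{Torsion in $K_2$}\label{torsion}

We use the following results of Suslin \cite{Su}; for the second, see also \cite{CT}. Recall that $K_2(\Qb)=0$.
\begin{itemize}
\item[(i)] For a field $K\supseteq\Qb$, the map $f\otimes\zeta\mapsto\{\zeta,f\}$ identifies $K^\times\otimes\mu_\infty=H^1(K,\Q/\Z(2))$ with the torsion subgroup of $K_2(K)$.
\item[(ii)] If $F$ is the function field of a smooth geometrically connected curve over $\Q$ with a rational point, the kernel of $K_2(F)\to K_2(F\Qb)$ is $K_2(\Q)$.
\end{itemize}
The curve $X$ has a rational cusp, so (ii) applies to $F=\Q(Y)$.

\section{The square of an elliptic curve}\label{square}

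Fix a prime $p$, possibly $2$, and take $R=\Z_{(p)}$. Let $E$ be an elliptic curve over a field $k$ of characteristic zero with $E[p^\infty]\subset E(k)$. Keep $W$, $\Gamma$ and $A$ as in \S\ref{traces}. We construct translation-invariant cocycles in \S\ref{translation}, remove the smoothing in \S\ref{unsmoothed}, and compare with trace-fixed cocycles in \S\ref{comparison}.

\subsection{Translation-invariant cocycles}\label{translation}

Let $\tilde A$ be the inverse limit of copies of $A$ under $[p]$. Inside $\tilde A(k)$ lie the groups $\mc H=T_pA$ and $\mc V=V_pA$, which we regard as discrete. The group $G=\mc V\rtimes\Gamma$ acts on $\tilde A$, and so on the direct limit $\K(\tilde A)$ of the Gersten complexes of the layers.

Let $\mc S$ be the module of locally constant, compactly supported functions $\mc V\to R$. It embeds in $\K^2(\tilde A)$: the characteristic function of a coset of $p^r\mc H$ is the pullback of a point of the $r$th layer. Let $\mc S^0$ be the kernel of the surjection $\int\colon\mc S\to\Q$ for which $\mc H$ has volume one.

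\begin{lemma}\label{vanishing}
We have $H_i(\mc V,\mc S^0)=0$ for $i\le2$.
\end{lemma}

\begin{proof}
It suffices to show that $H_i(\mc V,\mc S)\to H_i(\mc V,\Q)=\bigwedge^i_\Q\mc V$ is bijective for $i\le3$. We have $\mc S=\varinjlim_rR[\mc V/p^r\mc H]$. By Shapiro's lemma, the $r$th term has homology $R\otimes\bigwedge^i_\Z(p^r\mc H)$, which is torsion-free. It maps to $\bigwedge^i_\Q\mc V$ by $p^{-4r}$ times the natural injection, with image $p^{(i-4)r}(R\otimes\bigwedge^i_\Z\mc H)$. These images exhaust $\bigwedge^i_\Q\mc V$ when $i<4$.
\end{proof}

\begin{proposition}\label{unique}
In the derived category of $R[G]$-modules, the residue map
$$\Hom(\mc S^0,\LL(\tilde A)[1])\to\Hom_G(\mc S^0,\K^2(\tilde A))$$
is bijective.
\end{proposition}

\begin{proof}
By Lemma \ref{vanishing}, we have $\Ext^i_{R[\mc V]}(\mc S^0,M)=0$ for $i\le2$ if $\mc V$ acts trivially on $M$. By Lemma \ref{weights}, each $H^j(\K(\tilde A))$ is a finite successive extension of such modules. So $\mathrm R\!\Hom_{\mc V}(\mc S^0,\K(\tilde A))$ is concentrated in degrees at least $3$, and this remains true after taking $\Gamma$-cohomology. Now use the triangle $\K^2[-2]\to\K\to\LL$.
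\end{proof}

Let $\Theta\colon\mc S^0\to\LL(\tilde A)[1]$ be the morphism whose residue is the inclusion. Each $\Gamma$-invariant $\phi\in\mc S^0$ gives a class $\Theta(\phi)\in\mc C(\Gamma,\tilde A)$ with residue $\phi$. By uniqueness, $\Theta$ is compatible with shrinking $\Gamma$ and extending $k$, and $\Theta([p]^*\phi)=[p]^*\Theta(\phi)$.

\subsection{The unsmoothed cocycles}\label{unsmoothed}

An \emph{admissible cycle} is a pair $C=(C_p,D)$ of $\Gamma$-invariant zero-cycles on $A$, supported on torsion of $p$-power and prime-to-$p$ order respectively, with the origin absent from at least one of them. We think of $C$ as the cycle of sums of their points. Thus a nonzero $\Gamma$-fixed torsion point of $A(k)$ is admissible, as is the pullback of an admissible cycle under an equivariant isogeny.

Let $\phi\in\mc S$ be the pullback of $[-1]_*C_p$. Points of order prime to $p$ lift uniquely to torsion points of $\tilde A$ of the same order, so $D$ lifts to a cycle $\tilde D$. Choose a power $q>1$ of $p$ that fixes each point of $D$. Then $[q]^*\phi-q^4\phi$ lies in $\mc S^0$ and avoids $\tilde D$. We define
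\begin{equation}\label{mudef}
\mu(C)=(1-q^4)^{-1}\,\tilde D^*\Theta([q]^*\phi-q^4\phi)\in H^1(\Gamma,K_2(k)).
\end{equation}
Note that $1-q^4$ is a unit of $R$. On $\mc S^0$ we have $\tilde D^*\circ\Theta\circ[q]^*=\tilde D^*\circ\Theta$. Since
$$[q^n]^*-q^{4n}=\sum_{i=0}^{n-1}q^{4(n-1-i)}[q^i]^*([q]^*-q^4),$$
the class $\mu(C)$ is independent of $q$.

\begin{proposition}\label{properties}
The class $\mu(C)$ has the following properties.
\begin{enumerate}
\item[a.] It is additive in each of $C_p$ and $D$, and compatible with isomorphisms, with shrinking $\Gamma$, and with extending $k$.
\item[b.] For a finite extension $k'/k$ and $C$ over $k'$, the norm of $\mu(C)$ is $\mu(C_p,N_{k'/k}D)$. If $C$ is admissible for a subgroup $\Gamma'$ of finite index, and one of $C_p$ and $D$ is $\Gamma$-invariant, the corestriction of $\mu(C)$ is $\mu(\sum_{\gamma\in\Gamma/\Gamma'}\gamma C)$.
\item[c.] If $\psi\colon E'\otimes W'\to E\otimes W$ is a $\Gamma$-equivariant isogeny over $k$, then $\mu(\psi^*C)=\mu(C)$.
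\end{enumerate}
\end{proposition}

\begin{proof}
Part a and the statement on norms follow from the definition. Corestriction commutes with $\Theta$, as $\Theta$ is a morphism in the derived category of $R[\Gamma]$-modules. This treats the case that $D$ is invariant. If $C_p$ is invariant, use the projection formula for corestriction.

For part c, we may suppose that the degree of $\psi$ is a power of $p$ or prime to $p$. In the first case, $\psi$ induces an isomorphism of towers that matches all the data in \eqref{mudef}. In the second, it induces a finite \'etale map of towers that identifies the groups $\mc V$ and the modules $\mc S^0$. Then $\psi_*\Theta'$ and $\Theta$ have the same residue, where $\Theta'$ is the morphism for the source. They are equal by Proposition \ref{unique}, and we apply \eqref{basechange}.
\end{proof}

\subsection{Comparison with trace-fixed cocycles}\label{comparison}

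\begin{proposition}\label{compare}
Let $Z$ be a $\Gamma$-invariant cycle of degree zero supported on torsion of order prime to $p$. Let $s\in A(k)$ be a $\Gamma$-fixed torsion point outside its support. Then
$$\mu(s-Z)=s^*\Theta_Z,$$
where $s-Z$ is the image of $Z$ under $z\mapsto s-z$.
\end{proposition}

\begin{proof}
Write $s=s_p+s'$, with $s_p$ of $p$-power order and $s'$ of order prime to $p$. Choose a power $q>1$ of $p$ that fixes $s'$ and each point of $Z$. Represent $\Theta_Z$ by a chain map $c\colon P\to\LL(A)[1]$, with $P$ a free resolution of the $R[\Gamma]$-module $R$. With $t_a$ denoting translation by $a$, the rule $[a]\otimes x\mapsto t_ac(x)$ defines a morphism
$$R[A[p^\infty]]\to\LL(A)[1]$$
in the derived category of $R[G]$-modules. We have
\begin{equation}\label{translates}
\sum_{qb=a}t_bc=[q]^*t_a[q]_*c,
\end{equation}
and $[q]_*c$ is homotopic to $c$. So these morphisms are compatible along the tower with transition maps $[q]$. By the Milnor exact sequence, they are induced by a morphism $\Xi\colon\mc S\to\LL(\tilde A)[1]$.

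Convolution with $\tilde Z$, defined by translations and norms, is a $G$-equivariant endomorphism $x\mapsto x*\tilde Z$ of $\K(\tilde A)$. The residue of $\Xi$ is $\phi\mapsto\phi*\tilde Z$. By Proposition \ref{unique}, the restriction of $\Xi$ to $\mc S^0$ is therefore $\Theta*\tilde Z$.

Let $\phi$ be the pullback of the point $-s_p$. The specialization of $\Xi(\phi)$ at $\tilde s'$ is $s^*\Theta_Z$. The same holds for $\Xi([q]^*\phi)$, which equals $[q]^*\Xi(\phi)$ by \eqref{translates}. Hence
$$(1-q^4)s^*\Theta_Z=(\tilde s')^*\bigl(\Theta([q]^*\phi-q^4\phi)*\tilde Z\bigr)=(\tilde s'-\tilde Z)^*\Theta([q]^*\phi-q^4\phi).$$
The last expression is $(1-q^4)\mu(s-Z)$.
\end{proof}

\section{Cocycles for modular curves}\label{modular}

We now apply Section \ref{square} to the universal pair $(E,P)$ over $Y$, whose Hodge bundle is trivial by Tate's normal form. After fixing notation in \S\ref{level}, we construct $z_N$ in \S\ref{descent}. Its Hecke equivariance is proven in \S\ref{heckesec}, and its explicit formula in \S\ref{explicitsec}.

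\subsection{Level structures and congruence quotients}\label{level}

Let $W=\Z^2$ consist of row vectors, with $\gamma\in\GL_2(\Z)$ acting by $v\mapsto v\gamma^{-1}$. Put $w=(0,1)\in W/NW$. Its stabilizer $\tilde\Gamma$ meets $\SL_2(\Z)$ in $\Gamma=\Gamma_1(N)$, and it fixes the section $s=P\otimes w$ of $A=E\otimes W$. We identify $H_1(Y,\Z)$ with $\Gamma^{\rm ab}$. Every oriented lattice $W'$ with an element $w'\in W'/NW'$ of order $N$ is isomorphic to $(W,w)$. The abelianization of its automorphism group is thereby canonically $H_1(Y,\Z)$.

For a prime $\ell$, let $Y_\ell$ classify triples $(E,P,K)$ with $K$ a subgroup of order $\ell$ meeting $\langle P\rangle$ trivially. Define $\alpha,\beta\colon Y_\ell\to Y$ by
$$\alpha(E,P,K)=(E,P),\qquad\beta(E,P,K)=(E/K,P+K).$$
The adjoint Hecke operator $T_\ell^*$, usually written $U_\ell^*$ if $\ell\mid N$, is $\beta_*\alpha^*$ on $K_2(Y)$ and $\alpha_*\beta^*$ on $H_1(Y,\Z)$. The diamond operator $\langle d\rangle$ is induced by $(E,P)\mapsto(E,dP)$, by pullback on $K_2(Y)$ and by pushforward on homology. For $\ell\nmid N$, the usual operator is $T_\ell=\langle\ell\rangle T_\ell^*$.

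Let $\bar\Gamma$ be the closure of $\Gamma$ in $\SL_2(\hat\Z)$. Gaussian elimination at each prime shows that it is topologically generated by $u=\smatrix{1&1\\0&1}$ and $u'=\smatrix{1&0\\N&1}$. Conjugating by diagonal matrices shows that $\bar\Gamma^{\rm ab}$ is finite. Let $B$ be the kernel of $\Gamma^{\rm ab}\to\bar\Gamma^{\rm ab}$. Then
$$H_1(Y,\Z)=B+\Z u+\Z u',\qquad H_N=B+2\Z u+2\Z u'.$$
Thus $H_N$ has index dividing $4$, and it maps onto $H_1(X,\Z)$ because $u$ and $u'$ are parabolic. It is Hecke stable, since restriction and corestriction preserve congruence characters.

We need Ihara's lemma in the following form.

\begin{lemma}\label{ihara}
For a prime $\ell\nmid N$, the image of $\beta_*-\ell^2\alpha_*\colon H_1(Y_\ell,\Z)\to H_1(Y,\Z)$ contains $B$.
\end{lemma}

\begin{proof}
Let $W'\supset W$ have index $\ell$, and let $\Gamma'=\pi_1(Y_\ell)$ be its stabilizer in $\Gamma$. The stabilizer $\Delta$ of $w$ in $\SL_2(\Z[\frac1\ell])$ is the amalgam along $\Gamma'$ of the stabilizers in $\Delta$ of $W$ and $W'$ \cite[II.1.4]{Se2}. So the sequence
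$$H_1(Y_\ell,\Z)\xrightarrow{(-\alpha_*,\,\beta_*)}H_1(Y,\Z)^2\to\Delta^{\rm ab}$$
is exact. By \cite{Se1}, the commutator subgroup of $\Delta$ has finite index and is a congruence subgroup. Hence $(0,b)$ maps to zero for $b\in B$, and there is a $y$ with $\alpha_*y=0$ and $\beta_*y=b$.
\end{proof}

\subsection{Descent to $Y_1(N)$}\label{descent}

For a prime $p$, set $F=\Q(Y)$ and $L_p=F(E[p^\infty])$. Applying \eqref{mudef} over $L_p$ gives a homomorphism
$$\tilde z_p=\mu(s)\colon\tilde\Gamma\to K_2(L_p)_{(p)}.$$

\begin{lemma}\label{kernel}
The map $K_2(Y)_{(p)}\to K_2(L_p)_{(p)}$ is injective for odd $p$. For $p=2$, its kernel $Z_N$ has order dividing $8$.
\end{lemma}

\begin{proof}
An element $\tau$ of the kernel is torsion, as $L_p/F$ is algebraic. By \S\ref{torsion}(i), it defines a Galois-invariant homomorphism
$$\lambda\colon\Gal(L_p\Qb/F\Qb)\to\Q_p/\Z_p(2).$$
The source is the closure of $\Gamma$ in $\SL_2(\Z_p)$, topologically generated by $u$ and $u'$. Complex conjugation acts on its abelianization as $\epsilon=\smatrix{-1&0\\0&1}$ does, that is, by $-1$. It acts trivially on the target. So $2\lambda=0$, which leaves at most four possibilities for $\lambda$, and only $\lambda=0$ if $p$ is odd.

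If $\lambda=0$, then $\tau\in K_2(\Q)$ by \S\ref{torsion}(ii). The Tate curve at a rational cusp embeds $L_p$ in the union of the fields $\Q(\mu_{p^r})((q^{1/Np^r}))$. Hence $\tau$ vanishes in $K_2(\Q(\mu_{p^r}))$ for some $r$. Primes other than $p$ are unramified in this field, so the tame symbols of $\tau$ at those primes are trivial. As $K_2(\Q)\cong\Z/2\Z\oplus\bigoplus_\ell\F_\ell^\times$, we get $\tau=0$ for odd $p$, and $\tau\in\{0,\{-1,-1\}\}$ for $p=2$.
\end{proof}

Let $\ell\nmid Np$ be a prime, and take $W'$ and $\Gamma'$ as in the proof of Lemma \ref{ihara}. Let $\psi\colon A\to E\otimes W'$ be the natural isogeny. The cycle
$$Z=\ker\psi-\ell^2(0)$$
has degree zero and is $\Gamma'$-invariant. Lemma \ref{fixed} over $Y$ gives a homomorphism $s^*\Theta_Z\colon\Gamma'\to K_2(Y)_{(p)}$. Since $s-Z=\psi^*(\psi s)-\ell^2(s)$, Propositions \ref{properties} and \ref{compare} give
\begin{equation}\label{smoothing}
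\tilde z_p\circ(\beta_*-\ell^2\alpha_*)=s^*\Theta_Z\quad\text{in }\Hom(\Gamma',K_2(L_p)_{(p)}).
\end{equation}

\begin{theorem}\label{existence}
There is a unique homomorphism $z_N\colon H_N\to K_2(Y)/Z_N$ that induces $\tilde z_p$ for every prime $p$.
\end{theorem}

\begin{proof}
By \eqref{smoothing} and Lemma \ref{ihara}, the group $\tilde z_p(B)$ lies in the image of $K_2(Y)_{(p)}$. The element $\epsilon\in\tilde\Gamma$ conjugates $u$ and $u'$ to their inverses, so $\tilde z_p$ kills $2u$ and $2u'$. By Lemma \ref{kernel}, the map $\tilde z_p$ therefore induces a map
$$z_{N,p}\colon H_N\to(K_2(Y)/Z_N)_{(p)}.$$

It remains to glue these maps. As $B$ has finite index, \eqref{smoothing} for a single $\ell$ determines $z_{N,p}\otimes\Q$. Given two primes, we may use the same $\ell$ for both, so $z_{N,p}\otimes\Q$ is independent of $p$.

Now fix $\ell$. Choose $n$ divisible by $2\ell$ such that $\Theta_Z$ exists over $\Z[\frac1n]$ and $\beta_*-\ell^2\alpha_*$ is surjective over $\Z[\frac1n]$. Lift a basis of the free abelian group $H_N$ through this surjection and apply $s^*\Theta_Z$. This defines a map $H_N\to K_2(Y)[\frac1n]$ that induces $z_{N,p}$ for all $p\nmid n$. Finally, any abelian group $M$ is the fiber product over $M\otimes\Q$ of $M[\frac1n]$ and the groups $M_{(p)}$ with $p\mid n$.
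\end{proof}

\subsection{Hecke equivariance}\label{heckesec}

\begin{theorem}\label{hecke}
The group $Z_N$ is Hecke stable, and $z_N$ commutes with all diamond operators and with $T_\ell^*$ for every prime $\ell$.
\end{theorem}

\begin{proof}
It suffices to work in $K_2(L_p)_{(p)}$ for each $p$. Let $(E',P')$ be a pair over a finite extension $L'$ of $L_p$, with $E'$ isogenous to $E$ over $L'$. Its $p$-power torsion is rational, so its classifying map $F\to L'$ extends to $L_p$. Classes in $Z_N$ therefore vanish at $(E',P')$, which shows that $Z_N$ is Hecke stable. By Proposition \ref{properties}a, the value of $z_N(x)$ at $(E',P')$ is $\mu(P'\otimes w)(x)$. The case of diamond operators follows from $dP\otimes w=P\otimes dw$.

Consider the pairs $(E',P')$ with an $\ell$-isogeny $\varphi\colon E'\to E$ taking $P'$ to $P$. Consider likewise the pairs $(W',w')$ with an inclusion $\iota\colon W'\to W$ of index $\ell$ taking $w'$ to $w$. With hats denoting dual isogenies, define cycles on $A$ by
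$$C_E=\sum_{(E',P')}(\hat\varphi\otimes1)^*(P'\otimes w),\qquad C_W=\sum_{(W',w')}(1\otimes\hat\iota)^*(P\otimes w').$$
Both are supported on $[\ell]^{-1}s$, so their terms differ only in their $\ell$-primary components. Proposition \ref{properties} therefore applies. Using norms for the first identity and corestriction for the second, it gives
$$T_\ell^*z_N(x)=\mu(C_E)(x),\qquad z_N(T_\ell^*x)=\mu(C_W)(x).$$

We show that $C_E=C_W$. Let $T$ be the full Tate module of $E$, and write $P=t/N$ with $t\in T$. Via $y\mapsto y/\ell N$, the points of $[\ell]^{-1}s$ are the classes $y\in(T\otimes W)/\ell N$ with $y\equiv t\otimes w\bmod N$. A pair $(E',P')$ is a sublattice $T'\subset T$ of index $\ell$ with an element $t'\in T'/NT'$ mapping to $t$. Its term in $C_E$ is the set of classes in
$$t'\otimes w+N(T'\otimes W).$$
The cycle $C_W$ has the same description, with the two tensor factors exchanged.

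Suppose that $\ell\nmid N$. Then $t'$ is determined by $T'$, and the multiplicity of $y$ in $C_E$ is the number of $T'$ with $y\in T'\otimes W$. This is $\ell+1$, $1$ or $0$ according as $y\bmod\ell$ has rank $0$, $1$ or $2$.

Suppose that $\ell\mid N$. Choose bases $e_1,e_2=t$ of $T$ and $f_1,f_2=w$ of $W$. Then $T'=\langle\ell e_1,e_2\rangle$, and $t'=e_2+jNe_1$ with $j\in\Z/\ell\Z$. So $C_E$ is the sum, with multiplicity one, of the classes
$$e_2\otimes f_2+N\sum_{a,b}y_{ab}\,e_a\otimes f_b\quad\text{with }y_{11}\equiv0\bmod\ell.$$
In both cases, the answer is symmetric in $T$ and $W$.
\end{proof}

\subsection{The explicit formula}\label{explicitsec}

In this subsection, we work over $\bar F$ with $R=\Q$. This loses nothing rationally, as $K_2(F)\otimes\Q$ injects into $K_2(\bar F)\otimes\Q$.

A nonzero torsion point $x\in E$ has a Siegel unit $g(x)$, with $g_{d/N}=g(dP)$. We have $g(-x)=g(x)$ and $\prod_{nx'=x}g(x')=g(x)$. A torsion divisor $D$ of degree zero is the divisor of a unique trace-fixed function $\theta_D$, and $\theta_D(x)=\prod_ag(x-a)^{D(a)}$ at torsion points $x$ outside $D$; see \cite[\S1]{Ka}. We also use the relation \cite[Theorem 1.1]{Br2}
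\begin{equation}\label{manin}
\{g(a),g(b)\}+\{g(b),g(c)\}+\{g(c),g(a)\}=0\quad\text{if }a+b+c=0.
\end{equation}

Recall from \cite[\S4.2]{SV} that each $\gamma=\smatrix{a&b\\c&d}\in\Gamma$ has an $N$-connecting sequence. This is a sequence $(b_i,d_i)_{i=0}^k$ from $(0,1)$ to $(b,d)$ with $b_{i-1}d_i-b_id_{i-1}=1$ and $N\nmid d_i$.

\begin{theorem}\label{explicit}
For any such sequence, we have
$$z_N(\gamma)=\sum_{i=1}^k\{g_{d_i/N},g_{d_{i-1}/N}\}\quad\text{in }K_2(Y)\otimes\Q.$$
\end{theorem}

\begin{proof}
For nonzero $v\in W$, let $E_v\subset A$ be the image of $x\mapsto x\otimes v$. For independent $v$ and $v'$, let $\rho\colon E^2\to A$ be the isogeny $(x,y)\mapsto x\otimes v+y\otimes v'$. For a torsion point $a\notin E_v\cup E_{v'}$, set
$$f_{v,v'}(a)=\sum_{\rho(x,y)=a}\{g(x),g(y)\},$$
and set $f_{v,v'}=0$ for dependent vectors. This is a specialization of the modular symbol of \cite{BPPS}. It is antisymmetric, and rescaling $v$ or $v'$ does not change it. We have $f_{v,v'}+f_{v',v''}=f_{v,v''}$: after rescaling so that $v'=v+v''$, this is a sum of relations \eqref{manin}.

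It follows that $f(\gamma)=f_{v,\gamma v}(s)$ is a homomorphism on $\Gamma$, independent of the choice of $v$ with $s\notin E_v$. Subdividing along the vectors $(d_i,-b_i)$ shows that $f(\gamma)$ is the sum in the statement. By \eqref{smoothing} and Lemma \ref{ihara}, it suffices to prove that
\begin{equation}\label{goal}
s^*\Theta_Z(\gamma)=f((\beta_*-\ell^2\alpha_*)\gamma)\quad\text{for }\gamma\in\Gamma'.
\end{equation}

Choose a primitive $v$ with $W'=W+\ell^{-1}\Z v$ and $s\notin E_v$, and put $v'=\gamma v$. Then $Z$ lies on both $E_v$ and $E_{v'}$. Let $\eta$ be the trace-fixed function on $E_v$ with divisor $Z$. If $v'=\pm v$, then $(\eta,0)$ represents the restriction of $\Theta_Z$ to $\langle\gamma\rangle$ by uniqueness, and both sides of \eqref{goal} vanish.

Otherwise, the cycle $\rho^*Z/\deg\rho$ has degree zero on every horizontal and vertical fiber of $E^2$. So it equals $\sum_jD_j\boxtimes D_j'$, with divisors of degree zero supported on the projections of its support. Put
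$$\xi=\rho_*\sum_j\{\theta_{D_j}(x),\theta_{D_j'}(y)\}.$$
This is trace fixed, and $\partial\xi$ is the difference of the trace-fixed functions with divisor $Z$ on $E_{v'}$ and on $E_v$. That is, $\partial\xi=(\gamma-1)\eta$. As $\langle\gamma\rangle$ is infinite cyclic, the pair $(\eta,\xi)$ defines a class, which is the restriction of $\Theta_Z$ by uniqueness. Specializing gives
$$s^*\Theta_Z(\gamma)=\sum_{c\in\ker\psi}f_{v,v'}(s-c)-\ell^2f_{v,v'}(s).$$
The sum over $c$ is $f_{v,v'}(\psi s)$, formed on $E\otimes W'$. This proves \eqref{goal}.
\end{proof}

\section{Maps on the homology of $X_1(N)$}\label{closedsec}

In \S\ref{away}, we pass to the closed curve after inverting $2N$. At a prime dividing $N$, the values of $z_N$ can have roots of unity as tame symbols at the cusps, and one might hope to remove these by adding torsion classes. We find an obstruction to this in \S\ref{obstruction} and show in \S\ref{example} that it occurs.

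\subsection{Zeta maps with $\Z[\frac1{2N}]$-coefficients}\label{away}

\begin{theorem}\label{closed}
The map $z_N$ induces a homomorphism $H_1(X,\Z)\to K_2(X)[\frac1{2N}]$ that commutes with all diamond operators and all $T_\ell^*$.
\end{theorem}

\begin{proof}
Fix $p\nmid2N$. We first show that $z_{N,p}$ kills each parabolic element $\gamma$. After squaring, we may suppose that $\gamma$ fixes a primitive vector $v$. If $s\in E_v$, a reflection fixing $v$ lies in $\tilde\Gamma$ and conjugates $\gamma$ to its inverse. So $2z_{N,p}(\gamma)=0$.

If $s\notin E_v$, choose a prime $\ell\equiv1\bmod N$ with $\ell\not\equiv0,1\bmod p$, and take $W'=W+\ell^{-1}\Z v$. Kato's theta function \cite[Proposition 1.3]{Ka} provides a trace-fixed function $\eta$ on $E_v$ with divisor $Z$. The pair $(\eta,0)$ represents $\Theta_Z$ on $\langle\gamma\rangle$, so $s^*\Theta_Z(\gamma)=0$. Complete $v$ to a basis $v,v'$ of $W$. The isomorphism $W'\to W$ taking $v/\ell$ to $v$ and fixing $v'$ respects level structures, and it carries $\gamma$ to $\gamma^\ell$. Thus \eqref{smoothing} reads $(\ell-\ell^2)z_{N,p}(\gamma)=0$, as required.

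It remains to show that the tame symbols of the values vanish at the cusps. The residue fields of the cusps lie in $\Q(\mu_N)$, so their multiplicative groups are torsion-free once $2N$ is inverted. We may therefore work rationally. For a prime $\ell\equiv1\bmod N$, the operator $T_\ell^*-\ell-1$ kills the target of the tame symbols, and it is invertible on $H_1(X,\Q)$. Theorem \ref{hecke} concludes the proof.
\end{proof}

\begin{remark}
The cocycle ${}_n\Theta$ of \cite[\S6.4]{SV} is trace fixed, with residue
$$n^4(0)-n^2\sum_KK\times K+nA[n],$$
where $K$ runs over the subgroups of $E$ of prime order $n$. By Propositions \ref{properties} and \ref{compare}, its specialization is $(n^4-n^2T_n+n\langle n\rangle)z_N$ at each prime $p\nmid30Nn$. It is shown in \cite[\S7.2]{SV} that these operators, for $n\nmid Np$, generate the unit ideal of the Hecke algebra at $p$. So Theorem \ref{closed} recovers \eqref{SVmap}.
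\end{remark}

\subsection{Tame symbols of torsion classes}\label{obstruction}

Let $p\ge5$ and $M\ge7$ be distinct primes with $M\equiv3\bmod4$, and put $N=pM$. Let $\chi$ be the quadratic character modulo $M$. We assume that $p$ divides the Bernoulli number $B_{3,\chi}$.

\begin{lemma}\label{modp}
Let $h$ be a modular form over $\bar\F_p$ of level $M$, character $\chi$ and weight $k\equiv3\bmod(p-1)$. If $h$ is an eigenvector of $T_n$ for all primes $n\nmid N$, then it vanishes at the cusps.
\end{lemma}

\begin{proof}
Otherwise, after an Atkin--Lehner involution, there is such an $h$ with $a_0(h)\ne0$. Take $k$ minimal. The constant term shows that $T_n$ has eigenvalue $1+\chi(n)n^2$. These are also the eigenvalues of the weight $3$ Eisenstein series
$$-\frac{B_{3,\chi}}6+\sum_{n\ge1}\sum_{d\mid n}\chi(d)d^2q^n,$$
whose constant term vanishes modulo $p$. Subtracting a multiple of it, raised to weight $k$ by the Hasse invariant, we may suppose that $a_n(h)=0$ for all $n$ prime to $N$.

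The form $\theta h=q\,dh/dq$ is then a power series in $q^M$. By the $q$-expansion principle, $(\theta h)(q^{1/M})$ is invariant under both unipotent subgroups of $\SL_2(\Z/M\Z)$, so it has level one. As $\chi$ is nontrivial, $\theta h=0$. By \cite{Katz}, a form killed by $\theta$ is a $p$th power times a power of the Hasse invariant. So $h(q)=h'(q^p)$ for a form $h'$ of weight at most $k/p$, again congruent to $3$ modulo $p-1$. This $h'$ is an eigenform of character $\chi$ with $a_0(h')\ne0$, contradicting minimality.
\end{proof}

Fix a primitive $p$th root of unity $\zeta$. For $0<a<M$, let $c_a$ be the cusp given by the pair $(\mathbb G_m/q^{M\Z},q^a\zeta)$ over $\Q(\zeta)((q))$. If $\xi\in K_2(Y)_{(p)}$ has tame symbol $\zeta^{e_a}$ at $c_a$ for each $a$, set
$$\delta(\xi)=\sum_{a=1}^{M-1}\chi(a)e_a\in\F_p.$$

\begin{proposition}\label{deltatorsion}
If $\tau\in K_2(Y)_{(p)}$ is torsion, then $\delta(\tau)=0$.
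\end{proposition}

\begin{proof}
We attach a modular form to $\tau$ by the $\dlog$ map on $K_2$, in the spirit of \cite{FK}. Let $I$ be the smooth curve over $\Z_{(p)}$ classifying triples $(E,Q,\iota)$, with $Q$ of order $M$ and $\iota\colon\mu_p\hookrightarrow E$. Its special fiber is the ordinary Igusa curve. Over $\Q(\zeta)$, we identify $I$ with $Y$ by $P=Q+\iota(\zeta)$.

The tame symbol of $\tau$ along the special fiber of $I\otimes\Z_{(p)}[\zeta]$ is a $p$-power root of unity in characteristic $p$, so is trivial. Gersten's conjecture for $K_2$ holds for smooth schemes over a discrete valuation ring \cite{Bl}. Hence $\tau$ lies in $K_2$ of each local ring of $I\otimes\Z_{(p)}[\zeta]$, and $\dlog\tau$ is an absolute $2$-form. Modulo $1-\zeta$, we may write uniquely
$$\dlog\tau=\Phi\wedge\dlog\zeta$$
with $\Phi$ a regular differential on $I_{\F_p}$. Near a cusp with local equation $q$ and tame symbol $\zeta^e$, the class $\tau-\{q,\zeta^e\}$ is regular. So $\Phi$ has at most a simple pole there, with residue $e$.

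Replacing $\iota$ by $\iota^b$ has the same effect on $\tau$ as replacing $\zeta$ by $\zeta^b$, so it multiplies $\Phi$ by $b$. The embedding $\iota$ determines a basis $\omega_\iota$ of the Hodge bundle, with $\omega_{\iota^b}=b^{-1}\omega_\iota$. Dividing $\Phi$ by the Kodaira--Spencer image of $\omega_\iota^2$ thus gives a function $h$ with $h(\iota^b)=b^3h(\iota)$, regular at the cusps. This is a modular form modulo $p$ of level $M$ and weight congruent to $3$ modulo $p-1$. Its twisted sum $h_\chi=\sum_a\chi(a)\langle a\rangle h$ has constant term at $c_1$ equal to a unit times $\delta(\tau)$.

By \S\ref{torsion}, the class $\tau$ is determined modulo $K_2(\Q)$ by a Galois-invariant element of $H^1(Y_{\Qb},\Q_p/\Z_p(2))$. On such an element, the Eichler--Shimura relation expresses $T_n$, for $n\nmid N$, as a linear combination of diamond operators. The map $\tau\mapsto\Phi$ kills $K_2(\Q)$ and commutes with these correspondences, which are finite \'etale on $I$. They act on $h$ as the usual operators, up to powers of $n$. So $h_\chi$ is an eigenform, and Lemma \ref{modp} applies.
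\end{proof}

\subsection{An example}\label{example}

\begin{theorem}\label{counter}
For $N=209$, there is an $x\in H_1(X,\Z)$ such that $z_N(x)\in K_2(X)\otimes\Q$ is not in the image of $K_2(X)\otimes\Z_{(11)}$.
\end{theorem}

\begin{proof}
Take $p=11$ and $M=19$. Write $\bar b$ for the least positive residue of $b$ modulo $19$, and put $r(b)=\bar b(19-\bar b)$. We have
$$\begin{array}{c|rrrrrrrrr}
a&1&2&3&4&5&6&7&8&9\\\hline
\chi(a)(19-2a)&17&-15&-13&11&9&7&5&-3&1\\
r(a)&18&34&48&60&70&78&84&88&90\\
r(3a)&48&78&90&84&60&18&34&70&88
\end{array}$$
The sums $S_j=\sum_{a=1}^9\chi(a)(19-2a)r(ja)$ are therefore $S_1=1254$ and $S_3=114$. From $B_3(t)=t(t-\frac12)(t-1)$, we get $S_1=19B_{3,\chi}$. So $B_{3,\chi}=66$, and \S\ref{obstruction} applies.

Choose $c>1$ prime to $6$ with $c\equiv1\bmod p^2$ and $c\equiv-1\bmod M$. Choose multiples $v,v'$ of $p$ with $v\equiv1$ and $v'\equiv3\bmod M$. Set
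$$x=[1:v]-[c:v]-[1:v']+[c:v'].$$
One endpoint of each Manin symbol here depends only on its first entry, which is a unit. The other depends only on its second entry, since $c\equiv1\bmod p$. So $x$ is closed. By Theorem \ref{explicit}, the class $z_N(x)$ agrees rationally with
$$\xi=\{h_1,h_2\},\qquad h_1=g_{1/N}/g_{c/N},\quad h_2=g_{v/N}/g_{v'/N}.$$

Both $h_1$ and $h_2$ lie in $\mc O(Y)^\times\otimes\Z_{(p)}$. Indeed, $h_2$ has level $M$, while $h_1={}_c\theta(P)\cdot g_{1/N}^{1-c^2}$. Here ${}_c\theta$ is Kato's theta function, $g_{1/N}^{12N}$ is a unit, and $(1-c^2)/12N\in p\Z_{(p)}$. Thus $\xi\in K_2(Y)_{(p)}$.

The order of $g_{d/N}$ at $c_a$ is $\frac M2B_2(\overline{da}/M)$. So $h_1$ has order zero there, and $h_2$ has order $(r(3a)-r(a))/2M$. The leading coefficient of $g_{1/N}^{12N}$ is a root of unity, so the second factor of $h_1$ does not contribute to its value. For the first, Kato's product formula \cite[\S1]{Ka} on our Tate curve reads
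$${}_c\theta(t)=q^{M(c^2-1)/12}(-t)^{(c-c^2)/2}\,\Pi(t)^{c^2}\,\Pi(t^c)^{-1},$$
where $\Pi(t)=\prod_{n\ge0}(1-q^{Mn}t)\prod_{n\ge1}(1-q^{Mn}t^{-1})$ satisfies $\Pi(q^Mt)=-t^{-1}\Pi(t)$. At $t=q^a\zeta$, we have $t^c=q^{Mj}q^{M-a}\zeta$ with $j=a(c+1)/M-1$. Hence $h_1(c_a)=\zeta^j$, and $j\equiv(2a-M)/M\bmod p$.

It follows that $\delta(\xi)$ is a unit times $S_1-S_3=1140$, which is prime to $11$. If some $\xi'\in K_2(X)_{(p)}$ agreed with $\xi$ rationally, then $\xi-\xi'$ would be a torsion class with $\delta(\xi-\xi')=\delta(\xi)\ne0$. This contradicts Proposition \ref{deltatorsion}.
\end{proof}

\begin{thebibliography}{BPPS}

\bibitem[BKL]{BKL} A. Beilinson, G. Kings, A. Levin, Topological polylogarithms and $p$-adic interpolation of $L$-values of totally real fields, \emph{Math. Ann.} 371 (2018).

\bibitem[Bl]{Bl} S. Bloch, A note on Gersten's conjecture in the mixed characteristic case, \emph{Contemp. Math.} 55 (1986).

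\bibitem[Br1]{Br1} F. Brunault, Beilinson--Kato elements in $K_2$ of modular curves, \emph{Acta Arith.} 134 (2008).

\bibitem[Br2]{Br2} F. Brunault, On the $K_4$ group of modular curves, arXiv:2009.07614.

\bibitem[BPPS]{BPPS} C. Busuioc, J. Park, O. Patashnick, G. Stevens, Modular symbols with values in Beilinson--Kato distributions, arXiv:2311.14620.

\bibitem[CD]{CD} P. Charollois, S. Dasgupta, Integral Eisenstein cocycles on $\GL_n$, I, \emph{Camb. J. Math.} 2 (2014).

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, Hilbert's Theorem 90 for $K_2$, with application to the Chow groups of rational surfaces, \emph{Invent. Math.} 71 (1983).

\bibitem[FK]{FK} T. Fukaya, K. Kato, On conjectures of Sharifi, \emph{Kyoto J. Math.} 64 (2024).

\bibitem[FKS]{FKS} T. Fukaya, K. Kato, R. Sharifi, Modular symbols and the integrality of zeta elements, arXiv:1507.00495.

\bibitem[Go]{Go} A. Goncharov, Euler complexes and geometry of modular varieties, \emph{Geom. Funct. Anal.} 17 (2008).

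\bibitem[Ka]{Ka} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, \emph{Ast\'erisque} 295 (2004).

\bibitem[Kz]{Katz} N. Katz, A result on modular forms in characteristic $p$, \emph{Lecture Notes in Math.} 601 (1977).

\bibitem[LW]{LW} E. Lecouturier, J. Wang, Level compatibility in Sharifi's conjecture, arXiv:2208.06921.

\bibitem[Qu]{Qu} D. Quillen, Higher algebraic $K$-theory I, \emph{Lecture Notes in Math.} 341 (1973).

\bibitem[Se1]{Se1} J.-P. Serre, Le probl\`eme des groupes de congruence pour $\SL_2$, \emph{Ann. of Math.} 92 (1970).

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sh]{Sh} R. Sharifi, Through the lens of the Eisenstein ideal, arXiv:2610.04943.

\bibitem[SV]{SV} R. Sharifi, A. Venkatesh, Eisenstein cocycles in motivic cohomology, arXiv:2011.07241.

\bibitem[Su]{Su} A. Suslin, Torsion in $K_2$ of fields, \emph{$K$-Theory} 1 (1987).

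\bibitem[Xu]{Xu} P. Xu, Localization and elliptic motivic relations, arXiv:2608.00300.

\end{thebibliography}
\end{document}
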